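\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Variance of the KPZ equation on a large torus]{A short proof of the variance bounds\\ for the KPZ equation on a large torus}
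\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variance bounds of Dunlap, Gu and Komorowski for the stationary KPZ equation on a large torus. The main step is an identity that expresses the diffusion constant through a single Brownian bridge. The proof covers the whole relaxation regime, and the identity also confirms a formula predicted by Brunet and Derrida.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\eta$ be a spacetime white noise on $\R_+\times\bT_L$, where $\bT_L=\R/L\Z$, and let $B$ be an independent standard Brownian bridge on $[0,L]$ with $B(0)=B(L)=0$. Let $\U$ be the mild solution of the stochastic heat equation
\begin{equation}\label{e.she}
\partial_t\U=\tfrac12\Delta\U+\U\eta,\qquad \U(0,x)=e^{B(x)},\qquad x\in\bT_L.
\end{equation}
Then $h=\log\U$ is the Cole--Hopf solution of the KPZ equation at equilibrium. We are interested in its variance when $L$ grows as a power of $t$.

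\begin{theorem}\label{t.main}
Let $L=\lambda t^\alpha$ with $\lambda>0$ and $\alpha\in[0,2/3]$. There is a constant $C$, depending only on $\lambda$, such that
\[
C^{-1}t^{1-\frac\alpha2}\le\Var h(t,x)\le Ct^{1-\frac\alpha2}\qquad\text{for all }t\ge1,\ x\in\bT_L.
\]
If $0<\alpha<2/3$, then moreover $\Var h(t,x)\sim\frac14\sqrt{\pi/\lambda}\;t^{1-\frac\alpha2}$ as $t\to\infty$, uniformly in $x$.
\end{theorem}

This contains the main theorem of Dunlap, Gu and Komorowski \cite[Theorem 1.1]{DGK23}. That theorem consists of the two bounds above, with $\lambda$ required to be small for the lower bound at $\alpha=2/3$. The removal of this restriction and the limiting constant come out of the simpler argument.

\subsection{Context}
On the whole line the stationary height has variance of order $t^{2/3}$ \cite{BQS11}. On a fixed torus it is diffusive, with a diffusion constant $\sigma_L^2$ \cite{GK24}. The two behaviors meet in the relaxation regime $L\asymp t^{2/3}$, because $\sigma_L^2$ decays like $L^{-1/2}$. For TASEP on a ring this rate goes back to Derrida, Evans and Mukamel \cite{DEM93}. The limiting objects in the relaxation regime are described in \cite{BL18,ACS26}, among other works.

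For the KPZ equation, the starting point of \cite{DGK23} is a formula for $\sigma_L^2$ in terms of two correlated Brownian bridges, namely \eqref{e.sigma} below. Most of that paper is spent on estimating it. The pair is viewed as a planar bridge confined to a wedge, and the estimates use the Bessel series for the heat kernel of the wedge, a multiscale stopping time argument, harmonic measure and entropic repulsion. Contreras Hip, Das and Zitridis \cite{CDZ25} extended this analysis to the open KPZ equation. In both papers the lower bound at $\alpha=2/3$ needs $\lambda$ to be small.

In the physics literature, Brunet and Derrida \cite{BD00} predicted the value of $\sigma_L^2$ by the replica method. Barraquand and Le Doussal \cite{BLD25} rederived it, also nonrigorously, and observed that it takes the form of a derivative in $L$. They asked how it is related to the Brownian bridge formula. Section~\ref{s.discussion} shows that the two expressions are equal.

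\subsection{Ingredients of the proof}
The new ingredient is the identity
\begin{equation}\label{e.identity}
\sigma_L^2=\frac1L+\frac{m(\sqrt{2L})}{\sqrt{2L}},\qquad
m(\beta):=\E\,\frac{\int_0^1\B(x)e^{\beta\B(x)}dx}{\int_0^1e^{\beta\B(x)}dx},
\end{equation}
where $\B$ is a standard Brownian bridge on $[0,1]$. Since $m(\beta)$ increases from $0$ to $\E\max\B$, both bounds on $\sigma_L^2$ can be read off from \eqref{e.identity}, and no wedge estimate is needed.

We prove \eqref{e.identity} by Gaussian integration by parts with replicas. This is a standard technique for spin glasses \cite{Tal11}, and it has been applied to other questions on KPZ in \cite{Pim20,GQ24}. The computation closes because the derivative of the covariance of the bridge is a sawtooth function, whose values at three nonzero points with sum zero add up to $\pm\frac12$. This property is familiar from the theory of Dedekind sums.

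The passage from $\sigma_L^2$ to the height function follows the idea of \cite{DGK23}: one tests $\U(t,\cdot)$ against the exponential of an independent bridge and applies the Clark--Ocone formula. The functional $\Phi$ that we use to shorten this step is essentially the corrector found in \cite{GK24b}. We then add a subadditivity argument, which gives the lower bound for every $\lambda$.

No result of \cite{DGK23} is assumed. Besides basic Gaussian calculus, we use only the standard facts listed in Section~\ref{s.facts}.

\subsection{Organization of the paper}
Section~\ref{s.variance} introduces $\sigma_L^2$. Section~\ref{s.decomposition} deduces Theorem~\ref{t.main} from the asymptotics of $\sigma_L^2$, which are proved in Section~\ref{s.asymptotics}. Section~\ref{s.discussion}, which is not needed for Theorem~\ref{t.main}, contains the Brunet--Derrida formula. A routine integrability check is in the appendix.

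\section{A formula for the diffusion constant}\label{s.variance}

Spatial integrals are over $\bT_L$ unless indicated, and a \emph{bridge} is a copy of $B$, viewed as a function on $\bT_L$. We write $h(t)$ for $h(t,\cdot)$. For $f\in C(\bT_L)$ put
\[
\bar f=\frac1L\int f,\qquad \osc f=\max f-\min f,\qquad \rho_f=\frac{e^f}{\int e^f},\qquad
\Phi(f)=\E_W\log\int e^{f+W},
\]
where $\E_W$ is the average over an independent bridge $W$. Adding a constant to $f$ does not change $\rho_f$, and adds the same constant to $\Phi(f)$. With $B_1,B_2,B_3$ independent bridges, define
\begin{equation}\label{e.sigma}
\sigma_L^2=\E\int\rho_{B_1+B_3}(x)\,\rho_{B_2+B_3}(x)\,dx.
\end{equation}

\begin{proposition}\label{p.co}
For all $t,L>0$, the random variable $I(t):=\Phi(h(t))-\Phi(h(0))$ has variance $t\sigma_L^2$.
\end{proposition}

\subsection{Standard facts}\label{s.facts}
Let $p$ be the heat kernel on $\bT_L$. For $s<t$, the propagator of \eqref{e.she} is given by the chaos expansion
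\begin{multline}\label{e.chaos}
\cZ(t,x;s,y)=\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}\int_{\bT_L^n}
p_{t-r_n}(x-z_n)\cdots p_{r_1-s}(z_1-y)\\ \times\prod_{i=1}^n\eta(r_i,z_i)\,dz_i\,dr_i.
\end{multline}
It depends only on the noise in the time interval $[s,t]$, it is a.s.\ continuous and strictly positive in $(x,y)$, and $\U(t,x)=\int\cZ(t,x;s,y)\U(s,y)dy$; see \cite{Mue91,GK24}. We use four further facts.

\begin{enumerate}
\item[(F1)] \emph{Invariance.} For every $t\ge0$, the function $h(t)-h(t,0)$ is a bridge. See \cite{BG97,FQ15} and \cite[Theorem 2.1]{GK24b}.

\item[(F2)] \emph{Time reversal.} If $\hat\cZ$ is the propagator for the white noise $\eta(t-\cdot,\cdot)$ on $[0,t]$, then $\cZ(t,x;s,y)=\hat\cZ(t-s,y;0,x)$. To see this, substitute $r_i\mapsto t-r_i$ in \eqref{e.chaos}.

\item[(F3)] \emph{Malliavin derivative.} Let $\D$ be the derivative with respect to $\eta$, with domain $\mathbb D^{1,2}$. For fixed continuous initial data, $\U(t,x)$ is bounded in $\mathbb D^{1,2}$ uniformly in $x$, and $\D_{s,y}\U(t,x)=\cZ(t,x;s,y)\U(s,y)$ for $0<s<t$. This comes from differentiating the chaos expansion term by term, which cuts the chain of heat kernels at $(s,y)$.

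\item[(F4)] \emph{Clark--Ocone formula} \cite[Proposition 6.3]{CKNP21}. If $F\in\mathbb D^{1,2}$ depends only on $\eta|_{[0,t]}$, then
\[
F=\E F+\int_0^t\!\!\int\E\big[\D_{s,y}F\,\big|\,\eta|_{[0,s]}\big]\,\eta(s,y)\,dy\,ds.
\]
\end{enumerate}
Finally, the reflection principle gives $\mathbb P[\max B>a]=e^{-2a^2/L}$ for $a\ge0$. Hence
\begin{equation}\label{e.max}
\E\max B=\sqrt{\pi L/8},\qquad \|\osc B\|_2\le2\|\max B\|_2=\sqrt{2L}.
\end{equation}

\subsection{Proof of Proposition~\ref{p.co}}
Fix $t$, let $W$ be a bridge independent of $(B,\eta)$, and let $\F_s$ be generated by $B$ and $\eta|_{[0,s]}$. For $0\le s<t$ define
\[
g_s(y)=\log\int e^{W(x)}\cZ(t,x;s,y)\,dx.
\]
This function is independent of $\F_s$. By (F2) it is the solution of the KPZ equation at time $t-s$, started from $W$ and driven by the reversed noise. So $g_s-g_s(0)$ is a bridge, by (F1). For every $s\in[0,t)$ we have
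\begin{equation}\label{e.X}
X:=\log\int e^{h(t)+W}=\log\int e^{h(s)+g_s}.
\end{equation}
By (F3), $\D_{s,y}e^X=e^{h(s,y)+g_s(y)}$, and therefore
\begin{equation}\label{e.DX}
\D_{s,y}X=\rho_{h(s)+g_s}(y).
\end{equation}
The chain rule and the square integrability of $X$ and $\D X$ are checked in Appendix~\ref{s.appendix}. Apply (F4) with $B$ and $W$ frozen, and then average over $W$:
\[
\Phi(h(t))=\E[X\mid B]+\int_0^t\!\!\int\E[\D_{s,y}X\mid\F_s]\,\eta(s,y)\,dy\,ds.
\]
Since $g_s-g_s(0)$ is a bridge independent of $\F_s$, formula \eqref{e.X} at $s=0$ and formula \eqref{e.DX} give
\[
\E[X\mid B]=\Phi(h(0))+\E g_0(0),\qquad \E[\D_{s,y}X\mid\F_s]=\E_W\,\rho_{h(s)+W}(y).
\]
Thus $I(t)$ is a constant plus a stochastic integral. By the It\^o isometry and (F1),
\[
\Var I(t)=\int_0^t\E\int\big(\E_W\,\rho_{h(s)+W}(y)\big)^2dy\,ds
=t\,\E\int\big(\E_W\,\rho_{B+W}(y)\big)^2dy=t\sigma_L^2.\qed
\]

\section{A decomposition of the height function}\label{s.decomposition}

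We write $\sd Y=\sqrt{\Var Y}$, which is a seminorm. Along with $h(t,x)$ we consider the growth of the mean height,
\[
H(t)=\overline{h(t)}-\overline{h(0)}.
\]
Each of them is the sum of $I(t)$ and a remainder of size $\sqrt L$.

\begin{proposition}\label{p.decom}
Let $t,L>0$ and $x\in\bT_L$, and let $Y$ be either $h(t,x)$ or $H(t)$. Then $\|Y-I(t)\|_2\le3\sqrt L$, and consequently
\begin{equation}\label{e.decom}
\big|\sd Y-\sigma_L\sqrt t\,\big|\le3\sqrt L.
\end{equation}
\end{proposition}

\begin{proof}
For any $f$, the numbers $\Phi(f)-\Phi(0)$, $f(x)$ and $\bar f$ all lie in $[\min f,\max f]$. Since $h(0,0)=0$, it follows in both cases that
\[
|Y-I(t)|\le\osc h(t)+\osc h(0).
\]
By (F1) and \eqref{e.max}, the right side has $L^2$ norm at most $2\sqrt{2L}\le3\sqrt L$. Proposition~\ref{p.co} now gives \eqref{e.decom}.
\end{proof}

The lower bound in \eqref{e.decom} is useful only when $t\sigma_L^2$ is a large multiple of $L$. The next lemma lets us pass to a later time on the same torus.

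\begin{lemma}\label{l.sub}
For all $t,L>0$, $x\in\bT_L$ and integers $n\ge1$,
\[
\sd h(t,x)\ge\sd H(t)\ge\tfrac1n\sd H(nt).
\]
\end{lemma}

\begin{proof}
For each $a\in\bT_L$, the pair $(B(\cdot+a)-B(a),\,\eta(\cdot,\cdot+a))$ has the law of $(B,\eta)$. So $h(t,x+a)-B(a)$ has the law of $h(t,x)$. The average of these variables over $a$ is $H(t)$, and Minkowski's inequality gives the first bound. For the second, (F1) and the Markov property show that each increment $H(jt)-H((j-1)t)$ has the law of $H(t)$. Sum over $j=1,\dots,n$.
\end{proof}

Theorem~\ref{t.sigma} below shows that for each $\lambda>0$ there are constants $c_\lambda,C_\lambda>0$ with
\begin{equation}\label{e.bounds}
c_\lambda\le\sqrt L\,\sigma_L^2\le C_\lambda\quad\text{for }L\ge\lambda,
\qquad\text{and}\qquad\lim_{L\to\infty}\sqrt L\,\sigma_L^2=\frac{\sqrt\pi}4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.main}]
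Since $t\ge1$, we have $L\ge\lambda$. By \eqref{e.bounds}, $t\sigma_L^2$ is comparable to $t^{1-\alpha/2}$, and
\begin{equation}\label{e.ratio}
\frac{L}{t\sigma_L^2}\le\frac{\lambda^{3/2}}{c_\lambda}\,t^{\frac{3\alpha}2-1}\le\frac{\lambda^{3/2}}{c_\lambda}.
\end{equation}
Take $n=\lceil36\lambda^{3/2}/c_\lambda\rceil$, so that $3\sqrt L\le\frac12\sigma_L\sqrt{nt}$. Then \eqref{e.decom} gives
\[
\sd h(t,x)\le\big(1+\tfrac12\sqrt n\big)\,\sigma_L\sqrt t.
\]
Lemma~\ref{l.sub} and \eqref{e.decom}, applied at time $nt$ with $L$ unchanged, give
\[
\sd h(t,x)\ge\frac{\sigma_L\sqrt{nt}-3\sqrt L}{n}\ge\frac{\sigma_L\sqrt t}{2\sqrt n}.
\]
These are the two bounds. If $0<\alpha<2/3$ and $t\to\infty$, then $L\to\infty$ and the left side of \eqref{e.ratio} tends to zero. So $\Var h(t,x)\sim t\sigma_L^2$ by \eqref{e.decom}, and the limit in \eqref{e.bounds} gives the constant.
\end{proof}

\begin{remark}
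For $\alpha>2/3$ the remainder in \eqref{e.decom} dominates, and this argument does not give the expected order $t^{2/3}$.
\end{remark}

\section{Asymptotics of \texorpdfstring{$\sigma_L^2$}{the diffusion constant}}\label{s.asymptotics}

\begin{theorem}\label{t.sigma}
The identity \eqref{e.identity} holds for every $L>0$. The function $m$ is strictly increasing, with $m(0)=0$ and $m(\beta)\to\sqrt{\pi/8}$ as $\beta\to\infty$. In particular, \eqref{e.bounds} holds with $c_\lambda=m(\sqrt{2\lambda})/\sqrt2$ and $C_\lambda=\lambda^{-1/2}+\sqrt\pi/4$.
\end{theorem}

\subsection{Replicas}
The centered bridge $B-\bar B$ is a stationary Gaussian process on $\bT_L$. Its covariance function $K$ is even, and $K(0)-K(x)=x(L-x)/(2L)$ for $x\in[0,L]$. Thus $k:=K'$ is the odd periodic function with
\[
k(x)=\frac xL-\frac12,\qquad 0<x<L.
\]
We need two elementary properties of $k$. For nonzero $u,v,w\in\bT_L$ with $u+v+w=0$,
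\begin{equation}\label{e.saw}
\big(k(u)+k(v)+k(w)\big)^2=\frac14,\qquad\qquad \frac14-k(v)^2=\frac2L\big(K(0)-K(v)\big).
\end{equation}
The first holds because the representatives of $u,v,w$ in $(0,L)$ add up to $L$ or $2L$. The second is a direct computation.

For $i=1,2$, set $U_i=B_i+B_3-\overline{B_i+B_3}$ and $\rho_i=\rho_{U_i}=\rho_{B_i+B_3}$. Then
\begin{equation}\label{e.cov}
\Cov\big(U_i(x),U_j(y)\big)=(1+\delta_{ij})K(x-y).
\end{equation}
Given $U_1,U_2$, sample four independent points of $\bT_L$: the points $\xi,\xi'$ with density $\rho_1$, and the points $\zeta,\zeta'$ with density $\rho_2$. They are a.s.\ distinct. From now on $\E$ also averages over these points. The pair $(\xi,\zeta)$ has the density
\[
G(x,y)=\E[\rho_1(x)\rho_2(y)],\qquad\text{and}\qquad\sigma_L^2=\int G(y,y)\,dy.
\]

\subsection{Integration by parts}
The jump of $k$ at the origin picks out the diagonal of $G$.

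\begin{lemma}\label{l.ibp}
We have
\begin{equation}\label{e.ibp}
\sigma_L^2-\frac1L=\E\Big[k(\xi-\zeta)\big\{k(\xi-\zeta)-2k(\xi-\xi')-k(\xi-\zeta')\big\}\Big].
\end{equation}
\end{lemma}

\begin{proof}
We apply the Cameron--Martin formula to the factor $e^{U_1(x)+U_2(y)}$ in $\rho_1(x)\rho_2(y)$. By \eqref{e.cov}, this factor has mean $e^{2K(0)+K(x-y)}$, and tilting by it shifts $U_1(x')+U_2(y')$ by
\[
S(x',y')=2K(x-x')+K(x-y')+K(y-x')+2K(y-y').
\]
Hence
\[
G(x,y)=e^{2K(0)+K(x-y)}\,\E\bigg[\Big(\iint e^{U_1(x')+U_2(y')+S(x',y')}dx'dy'\Big)^{-1}\bigg].
\]
The function $K$ is Lipschitz and is smooth away from $0$, and $\max|U_i|$ has Gaussian tails. So $G(\cdot,y)$ is Lipschitz on $\bT_L$, and for $x\ne y$ we may differentiate under the expectation. Doing so and then undoing the shift, we find
\begin{multline*}
\partial_xG(x,y)=\E\Big[\rho_1(x)\rho_2(y)\iint\rho_1(x')\rho_2(y')\\
\times\big\{k(x-y)-2k(x-x')-k(x-y')\big\}\,dx'dy'\Big].
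\end{multline*}
The right side of \eqref{e.ibp} is therefore $\iint k(x-y)\,\partial_xG(x,y)\,dx\,dy$. On the interval $y<x<y+L$, the function $k(x-y)$ increases linearly from $-\frac12$ to $\frac12$, so
\[
\int_y^{y+L}k(x-y)\,\partial_xG(x,y)\,dx=G(y,y)-\frac1L\int G(x,y)\,dx.
\]
Integrating over $y$ gives $\sigma_L^2-1/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.sigma}}
Put
\[
a=k(\xi-\zeta),\qquad b=k(\zeta-\zeta'),\qquad c=k(\zeta'-\xi).
\]
The pairs $(\xi,\xi')$ and $(\zeta,\zeta')$ are exchangeable, and $k$ is odd. Thus
\[
-\E[k(\xi-\zeta)k(\xi-\xi')]=-\E[k(\zeta-\xi)k(\zeta-\zeta')]=\E[ab],
\]
and the right side of \eqref{e.ibp} equals $\E[a^2+2ab+ac]$. Exchanging $\zeta$ and $\zeta'$ sends $(a,b,c)$ to $(-c,-b,-a)$, so $\E[a^2]=\E[c^2]$ and $\E[ab]=\E[bc]$. We can now complete the square and use \eqref{e.saw}:
\begin{equation}\label{e.square}
\sigma_L^2-\frac1L=\frac12\E\big[(a+b+c)^2-b^2\big]=\frac12\E\Big[\frac14-b^2\Big]
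=\frac1L\E\big[K(0)-K(\zeta-\zeta')\big].
\end{equation}
The last expression involves only $U_2$. By Gaussian integration by parts and \eqref{e.cov},
\[
\E[U_2(y)\rho_2(y)]=2\,\E\Big[\rho_2(y)\Big(K(0)-\int K(y-y')\rho_2(y')\,dy'\Big)\Big].
\]
Integrating over $y$ and comparing with \eqref{e.square}, we obtain
\[
\sigma_L^2=\frac1L+\frac1{2L}\,\E\int U_2\,\rho_2.
\]
Now $U_2$ has the law of $\sqrt{2L}\,\big(\B(\cdot/L)-\int_0^1\B\big)$, and $\E\int_0^1\B=0$. Hence $\E\int U_2\rho_2=\sqrt{2L}\,m(\sqrt{2L})$, which proves \eqref{e.identity}.

It remains to describe $m$. The ratio in \eqref{e.identity} is the mean of $\B$ under the probability density proportional to $e^{\beta\B}$. Its derivative in $\beta$ is the corresponding variance, which is a.s.\ positive. The ratio equals $\int_0^1\B$ at $\beta=0$, tends to $\max\B$ as $\beta\to\infty$, and is bounded in absolute value by $\max|\B|$. Taking expectations and using \eqref{e.max} completes the proof.\qed

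\section{Further discussion: the Brunet--Derrida formula}\label{s.discussion}

Combined with a known Laplace transform, \eqref{e.identity} gives $\sigma_L^2$ in closed form. The integral below is the prediction of \cite{BD00}; see also \cite[Appendix B]{BLD25}.

\begin{corollary}
For every $L>0$,
\[
\sigma_L^2=\frac{d}{dL}\,\E\log\int_0^Le^{\sqrt2B(x)}dx=\frac1{L^2}\int_0^\infty u^2e^{-u^2/L}\coth(u/2)\,du.
\]
\end{corollary}

\begin{proof}
Let $A(L)=\frac L2\int_0^1e^{\sqrt{2L}\,\B}$, which has the law of $\frac12\int_0^Le^{\sqrt2B}$. By \eqref{e.identity}, the derivative of $\E\log A(L)$ is $\sigma_L^2$. This is the first equality.

For a standard Brownian motion $w$, Matsumoto and Yor \cite[(5.7)]{MY05} give
\[
\E\Big[\exp\Big(-\frac{\cosh u-1}{\int_0^\tau e^{2w(r)}dr}\Big)\,\Big|\,w(\tau)=0\Big]=e^{-u^2/(2\tau)},\qquad u\ge0,\ \tau>0.
\]
Taking $\tau=L/2$ and rescaling, we get $\E e^{-(\cosh u-1)/A(L)}=e^{-u^2/L}$. Next, Frullani's formula reads
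\[
\log\frac{A(L)}{A(1)}=\int_0^\infty\big(e^{-\theta/A(L)}-e^{-\theta/A(1)}\big)\frac{d\theta}\theta.
\]
The integrand has constant sign in $\theta$ and the left side is integrable, so we may take expectations under the integral. The substitution $\theta=\cosh u-1$ then yields
\[
\E\log A(L)-\E\log A(1)=\int_0^\infty\big(e^{-u^2/L}-e^{-u^2}\big)\coth(u/2)\,du.
\]
Differentiating in $L$ gives the second equality.
\end{proof}

\appendix

\section{Square integrability}\label{s.appendix}

We justify \eqref{e.DX}, using the notation of the proof of Proposition~\ref{p.co}. Let $R(s,y)=\rho_{h(s)+g_s}(y)$. By (F1) and (F2), $R(s,\cdot)$ has the law of $\rho_{B+W}$, which is at most $L^{-1}e^{\osc(B+W)}$. Hence $\E\int_0^t\int R^2<\infty$.

Freeze $(B,W)$ at a value for which this expectation, taken over $\eta$ alone, is finite. By (F3) and the chain rule \cite[Section 1.2]{Nua06}, the variable $X_\varepsilon=\log(e^X+\varepsilon)$ belongs to $\mathbb D^{1,2}$ for $0<\varepsilon\le1$, with
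\[
\D X_\varepsilon=\frac{e^X}{e^X+\varepsilon}\,R.
\]
By (F4), the variances of the $X_\varepsilon$ are bounded. Since $X_\varepsilon$ decreases to the finite limit $X$ as $\varepsilon\downarrow0$, Chebyshev's inequality shows that their means are bounded too. So $X\in L^2$ by Fatou's lemma. Dominated convergence then gives $X_\varepsilon\to X$ and $\D X_\varepsilon\to R$ in $L^2$. As $\D$ is closed, $X\in\mathbb D^{1,2}$ and $\D X=R$.

Finally, by positivity of $\cZ$, replacing $(B,W)$ with $(B',W')$ changes $X$ by at most $\max|B-B'|+\max|W-W'|$. Thus $X$ is square integrable jointly in $(B,W,\eta)$. So is $g_0(0)$, because $|X-g_0(0)-\log L|\le\osc B+\osc g_0$ by \eqref{e.X}.

\begin{thebibliography}{CKNP21}

\bibitem[ACS26]{ACS26} A.~Aggarwal, I.~Corwin and D.~Schmid, \emph{Periodic directed landscape}, arXiv:2607.18104.

\bibitem[BL18]{BL18} J.~Baik and Z.~Liu, \emph{Fluctuations of TASEP on a ring in relaxation time scale}, Comm. Pure Appl. Math. \textbf{71} (2018), 747--813.

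\bibitem[BQS11]{BQS11} M.~Bal\'azs, J.~Quastel and T.~Sepp\"al\"ainen, \emph{Fluctuation exponent of the KPZ/stochastic Burgers equation}, J. Amer. Math. Soc. \textbf{24} (2011), 683--708.

\bibitem[BLD25]{BLD25} G.~Barraquand and P.~Le Doussal, \emph{Large time cumulants of the KPZ equation on an interval}, arXiv:2504.18292.

\bibitem[BG97]{BG97} L.~Bertini and G.~Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. \textbf{183} (1997), 571--607.

\bibitem[BD00]{BD00} \'E.~Brunet and B.~Derrida, \emph{Probability distribution of the free energy of a directed polymer in a random medium}, Phys. Rev. E \textbf{61} (2000), 6789--6801.

\bibitem[CKNP21]{CKNP21} L.~Chen, D.~Khoshnevisan, D.~Nualart and F.~Pu, \emph{Spatial ergodicity for SPDEs via Poincar\'e-type inequalities}, Electron. J. Probab. \textbf{26} (2021), paper no.~140.

\bibitem[CDZ25]{CDZ25} A.~A.~Contreras Hip, S.~Das and A.~Zitridis, \emph{Fluctuation exponents of the open KPZ equation in the maximal current phase}, arXiv:2508.11094.

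\bibitem[DEM93]{DEM93} B.~Derrida, M.~R.~Evans and D.~Mukamel, \emph{Exact diffusion constant for one-dimensional asymmetric exclusion models}, J. Phys. A \textbf{26} (1993), 4911--4918.

\bibitem[DGK23]{DGK23} A.~Dunlap, Y.~Gu and T.~Komorowski, \emph{Fluctuation exponents of the KPZ equation on a large torus}, Comm. Pure Appl. Math. \textbf{76} (2023), 3104--3149.

\bibitem[FQ15]{FQ15} T.~Funaki and J.~Quastel, \emph{KPZ equation, its renormalization and invariant measures}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3} (2015), 159--220.

\bibitem[GK24a]{GK24} Y.~Gu and T.~Komorowski, \emph{KPZ on torus: Gaussian fluctuations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 1570--1618.

\bibitem[GK24b]{GK24b} Y.~Gu and T.~Komorowski, \emph{Some recent progress on the periodic KPZ equation}, arXiv:2408.14174.

\bibitem[GQ24]{GQ24} Y.~Gu and J.~Quastel, \emph{Integration by parts and invariant measure for KPZ}, arXiv:2409.08465.

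\bibitem[MY05]{MY05} H.~Matsumoto and M.~Yor, \emph{Exponential functionals of Brownian motion, I: Probability laws at fixed time}, Probab. Surv. \textbf{2} (2005), 312--347.

\bibitem[Mue91]{Mue91} C.~Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. \textbf{37} (1991), 225--245.

\bibitem[Nua06]{Nua06} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem[Pim20]{Pim20} L.~P.~R.~Pimentel, \emph{Integration by parts and the KPZ two-point function}, arXiv:2007.07726.

\bibitem[Tal11]{Tal11} M.~Talagrand, \emph{Mean Field Models for Spin Glasses, Volume I}, Springer, 2011.

\end{thebibliography}

\end{document}
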